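\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}\newcommand{\Pb}{\mathbb P}\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}\newcommand{\C}{\mathbb C}
\newcommand{\Y}{\boldsymbol Y}\newcommand{\X}{\boldsymbol X}\newcommand{\Lb}{\boldsymbol L}
\newcommand{\A}{\mathbf A}\newcommand{\I}{\mathbf 1_m}\newcommand{\bl}{\boldsymbol l}
\newcommand{\dd}{\mathrm d}\newcommand{\ee}{\mathrm e}\newcommand{\ii}{\mathrm i}\newcommand{\DD}{\mathrm D}
\newcommand{\vt}{\vartheta}\newcommand{\md}[1]{[\![#1]\!]}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\av}{av}\DeclareMathOperator{\Log}{Log}\DeclareMathOperator{\adj}{adj}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
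\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\title[The driving L\'evy process of slowly sampled MCARMA processes]{Estimation of the driving L\'evy process of multivariate CARMA processes when the sampling interval vanishes arbitrarily slowly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A multivariate CARMA process with known coefficients is observed at the times $0,h_N,2h_N,\ldots,N$. Brockwell and Schlemm showed that, if $Nh_N\to0$, its driving L\'evy process can be estimated as precisely as by the generalized method of moments applied to the unobserved unit increments. We show that $h_N\to0$ is enough. For regular parametric families we need no smoothness of the moment function in the increment, and only the logarithmic moment that defines the process. The minimum-phase assumption is replaced by injectivity of the transfer function at zero. This condition and $h_N\to0$ are both necessary. For moment functions built from characteristic functions, the family need not be regular if the variance is finite. For general smooth moment functions, a counterexample shows that regularity cannot be omitted.
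\end{abstract}

\maketitle

\section{Introduction}
A multivariate continuous-time autoregressive moving average (MCARMA) process is the stationary output $\Y$ of a linear system fed with the formal derivative of an $m$-dimensional L\'evy process $\Lb$,
\[
P(\DD)\boldsymbol U(t)=\DD\Lb(t),\qquad \Y(t)=Q(\DD)\boldsymbol U(t),\qquad \DD=\frac{\dd}{\dd t}.
\]
Here $P$ and $Q$ are matrix polynomials; Section~\ref{sec-model} gives the definition. The univariate Gaussian case goes back to \cite{Doob}, L\'evy noise to \cite{B01}, and the multivariate model to \cite{MS}. The polynomials govern the serial dependence, while jumps, skewness and heavy tails come from $\Lb$.

Suppose that $P$ and $Q$ are known, that the law of $\Lb$ depends on a parameter $\vt$, and that $\Y$ is recorded on $[0,N]$ with spacing $h_N$. A natural benchmark is the generalized method of moments (GMM) estimator $\hat\vt_N$ computed from the unobserved unit increments of $\Lb$. Extending an idea of \cite{BDY}, Brockwell and Schlemm reconstructed these increments approximately. They proved in \cite[Theorem 6.5]{BS} that GMM applied to the reconstruction has the limit law of $\hat\vt_N$ if $Nh_N\to0$. They also assume that $Q$ is minimum-phase, that the moment function has a bounded $k$th derivative in the increment, and that $\Lb(1)$ has $2k$ moments.

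Their sampling condition requires far more than $N^2$ observations to imitate a sample of size $N$, and we know of no work that relaxes it. The same condition is used in \cite{MMU} for the noise of a L\'evy-driven stochastic differential equation. For the coefficients of a diffusion, \cite{Kes} allows any polynomial decay of $h_N$. In \cite{FF} the increments of a univariate driver are recovered in $L^2$ from the innovations of the sampled process, a method that requires minimum phase. Nonparametric methods for a fixed sampling interval exist for Ornstein--Uhlenbeck processes \cite{JMV} and univariate moving averages \cite{BPW}, but they do not aim at the precision of $\hat\vt_N$.

Our main result, Theorem~\ref{thm-main}, gives estimators that differ from $\hat\vt_N$ by $o_p(N^{-1/2})$ whenever $h_N\to0$ and $\rank Q(0)=m$. Zeros of $Q$ in the right half-plane, and nonzero ones on the imaginary axis, are allowed. The theorem covers two cases. In the first, the parametric family is regular in the usual quadratic-mean sense, and the smoothness and moment conditions of \cite{BS} are dropped. In the second, the moment function is a trigonometric polynomial, as in the characteristic function method proposed in \cite{BS}. Then a finite variance suffices and the family is arbitrary.

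The remaining hypotheses cannot be removed. If $\rank Q(0)<m$ or $h_N\not\to0$, no estimator reaches the benchmark, even for a Brownian drift (Theorem~\ref{thm-nec}). If $Nh_N\to0$ is replaced by $h_N\to0$ in \cite[Theorem 6.5]{BS} and nothing is added, there may be no $\sqrt N$-consistent estimator at all (Theorem~\ref{thm-irr}).

Our strategy is to recover the empirical characteristic function of the increments instead of the increments themselves. We build a statistic whose random error is $o_p(N^{-1/2})$ for every $h_N\to0$. Its bias is a small linear functional of the characteristic exponent of $\Lb$, so a $\sqrt N$-consistent estimate of the exponent removes it. In the second case this estimate comes from an exact formula, Theorem~\ref{thm-formula}, which also applies at a fixed sampling interval.

Several ingredients are classical. Model-based removal of a discretization bias is the principle of indirect inference \cite{GMR}. The approximation of estimating functions by trigonometric polynomials underlies \cite{FM}. We also use Hoeffding's decomposition \cite{Hoe} and Le Cam's discretization of a preliminary estimator \cite[Section 5.7]{vdV}. Our tuning sequences diverge slowly, and we make no claim about finite samples. As in \cite{BS}, the estimation of $P$ and $Q$ is not treated.

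\subsection{Outline of the paper}
Section~\ref{sec-model} describes the model. Section~\ref{sec-rec} recovers the empirical characteristic function up to its bias, and Section~\ref{sec-low} estimates that bias without a parametric model. The main theorem is proved in Section~\ref{sec-gmm} and the negative results in Section~\ref{sec-nec}. Four auxiliary lemmas are deferred to the appendix.

\subsection{Notation}
We write $\|\cdot\|$ for Euclidean and operator norms, $\|\cdot\|_2$ for $L^2$-norms, $\I$ for the identity matrix, $I_B$ for an indicator function and $\Log$ for the principal logarithm. The Fourier transform is $\hat k(\omega)=\int k(s)\ee^{\ii\omega s}\dd s$. The constant $C$ may change from line to line. As in \cite{BS}, $h_N^{-1}\in\N$. The \emph{observations} are $\Y(0),\Y(h_N),\ldots,\Y(N)$. Minimizers are chosen measurably, and a statistic is given an arbitrary fixed value where its formula is undefined.

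\section{L\'evy processes and multivariate CARMA processes}\label{sec-model}
\subsection{Characteristic exponents}
All L\'evy processes are two-sided and satisfy $\E\log(1+\|\Lb(1)\|)<\infty$. Let $\psi$ be the characteristic exponent, so that $\E\ee^{\ii\langle u,\Lb(1)\rangle}=\ee^{\psi(u)}$, and put
\[
\Delta\Lb_j=\Lb(j)-\Lb(j-1),\qquad \phi_N(u)=\frac1N\sum_{j=1}^N\ee^{\ii\langle u,\Delta\Lb_j\rangle}.
\]
For bounded, exponentially decaying $f:\R\to\R^m$, the integral $\Lb[f]=\int\langle f(s),\dd\Lb(s)\rangle$ satisfies \cite{RR}
\begin{equation}\label{eq-cf}
\E\ee^{\ii\Lb[f]}=\exp\int\psi(f(s))\,\dd s.
\end{equation}

A \emph{modulus} is a nondecreasing subadditive function $\varpi$ on $[0,\infty)$ with $\varpi(0)=\varpi(0+)=0$. Given a modulus, we measure functions by the subadditive quantity
\[
\md f=\sum_{j\in\Z}\Big(\int_j^{j+1}\varpi(\|f(s)\|)\,\dd s\Big)^{1/2}.
\]
Let $\mathcal L(c)$ be the class of L\'evy processes with $|\psi(v)|\le c\,\varpi(\|v\|)$ for $\|v\|\le1$. For $\varpi(t)=t$, every integrable L\'evy process lies in some $\mathcal L(c)$. Since $|\psi|^{1/2}$ is subadditive, the defining bound extends to any ball with a larger constant. Hence, for $\Lb\in\mathcal L(c)$,
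\begin{equation}\label{eq-small}
\|\ee^{\ii\Lb[f]}-1\|_2^2\le2\int|\psi(f(s))|\,\dd s\le C\int\varpi(\|f(s)\|)\,\dd s\le C\md f^2,
\end{equation}
where $C$ depends only on $c$ and a bound for $f$.

\subsection{State space representation}
We use the controller form of \cite[Theorem 3.2]{BS}. Let $p>q\ge0$. Let $P(z)=z^p\I+A_1z^{p-1}+\dots+A_p$ and $Q(z)=B_0+\dots+B_qz^q$ have real coefficients of sizes $m\times m$ and $d\times m$. Let $\A$ be the block companion matrix of $P$, whose last block row is $(-A_p,\ldots,-A_1)$. Put $E_p=(0,\ldots,0,\I)^T$ and $\underline B=(B_0,\ldots,B_q,0,\ldots,0)$. The following is assumed throughout.

\begin{assumption}\label{as-1}
All zeros of $\det P$, which is the characteristic polynomial of $\A$, lie in the open left half-plane.
\end{assumption}

The stationary state process and the MCARMA process are
\[
\X(t)=\int_{-\infty}^t\ee^{\A(t-s)}E_p\,\dd\Lb(s),\qquad \Y(t)=\underline B\X(t)=\int\kappa(t-s)\,\dd\Lb(s),
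\]
where $\kappa(t)=\underline B\ee^{\A t}E_pI_{[0,\infty)}(t)$. For $\re z\ge0$ one has $\int\ee^{-zt}\kappa(t)\dd t=Q(z)P(z)^{-1}$. In Sections~\ref{sec-rec}--\ref{sec-gmm} we also impose the next condition, which is implied by Assumption 2 of \cite{BS}.

\begin{assumption}\label{as-2}
The matrix $B_0=Q(0)$ has rank $m$.
\end{assumption}

\section{Recovery of the empirical characteristic function from discrete-time observations}\label{sec-rec}
In this section a modulus $\varpi$ is fixed and $h_N\to0$.

\subsection{Approximation of stochastic integrals}
We first find integrals with respect to $\Lb$ that can be approximated from a finite sample of $\Y$. Define the real polynomials
\[
R(z)=P(z)\adj\big(Q(-z)^TQ(z)\big)Q(-z)^T,\qquad \rho(z)=\det P(z)\,\det\big(Q(-z)^TQ(z)\big).
\]
They satisfy
\begin{equation}\label{eq-inverse}
\det P(z)\,R(z)Q(z)P(z)^{-1}=\rho(z)\I .
\end{equation}
Assumption~\ref{as-2} gives $\rho(0)\ne0$. So $\mathcal Z=\{\omega\in\R:\rho(\ii\omega)=0\}$ is finite and symmetric, and $0\notin\mathcal Z$.

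Let $\mathcal N$ be the space of complex solutions of $\rho(\DD)y=0$. Its elements are $y(s)=\sum_\lambda y_\lambda(s)\ee^{\lambda s}$, where $\lambda$ runs through the zeros of $\rho$ and $y_\lambda$ is a polynomial of degree less than the multiplicity of $\lambda$. The functions $s^a\ee^{\lambda s}$ are linearly independent on $(0,1)$. Hence there are $b_\lambda\in C_c^\infty(0,1)$ with $b_{\bar\lambda}=\overline{b_\lambda}$ and $\int b_\lambda y=y_\lambda(0)$ for all $y\in\mathcal N$. By translation,
\begin{equation}\label{eq-dual}
\int b_\lambda(s-t)y(s)\,\dd s=y_\lambda(t)\ee^{\lambda t},\qquad y\in\mathcal N,\ t\in\R.
\end{equation}
For real integrable $k$ put $k^\sharp=-\sum_{\omega\in\mathcal Z}\hat k(\omega)b_{\ii\omega}$. This function is real, and the Fourier transform of $k+k^\sharp$ vanishes on $\mathcal Z$.

\begin{proposition}\label{prop-filter}
Let $k:\R\to\R$ be bounded, measurable and compactly supported, with $\hat k=0$ on $\mathcal Z$. For every $\epsilon>0$ there are $S,\eta>0$ with the following property. For each $h\le\eta$, some linear function of $(\Y(jh))_{|jh|\le S}$, which does not depend on the law of $\Lb$, equals $\int K\,\dd\Lb$, where $K$ vanishes outside $[-S,S]$ and
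\[
\|K\|_\infty\le\|k\|_\infty+1,\qquad \md{K-k\I}\le\epsilon .
\]
\end{proposition}

\begin{proof}
We make three approximations, each arbitrarily accurate in $\md\cdot$. The first does not increase the supremum norm, and the other two are uniform.

\emph{Step 1.} Convolution with a narrow mollifier preserves the zeros of $\hat k$. By bounded convergence we may therefore assume that $k\in C_c^\infty$.

\emph{Step 2.} Let $\nu=\deg\rho$, and let $\mathfrak p_1,\ldots,\mathfrak p_\nu$ be the Lagrange polynomials for the nodes $1,\ldots,\nu$. For $t\in\N$ put $t_\lambda=t$ if $\re\lambda\ge0$, and $t_\lambda=-t$ otherwise. Since $y_\lambda(s)=\sum_j\mathfrak p_j(s/t_\lambda)y_\lambda(jt_\lambda)$, equation \eqref{eq-dual} gives $\int ky=\int e_ty$ for all $y\in\mathcal N$, where
\[
e_t=\sum_{\lambda}\sum_{j=1}^\nu\alpha_{\lambda,j}\,b_\lambda(\cdot-jt_\lambda),\qquad
\alpha_{\lambda,j}=\ee^{-\lambda jt_\lambda}\int k(s)\mathfrak p_j(s/t_\lambda)\ee^{\lambda s}\dd s .
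\]
As $t\to\infty$, the last integral tends to $\mathfrak p_j(0)\int k(s)\ee^{\lambda s}\dd s$, which is zero if $\re\lambda=0$. If $\re\lambda\ne0$, the factor in front tends to zero. So $e_t\to0$ uniformly. Moreover $\md{e_t}\to0$, because $e_t$ is supported by at most $2\nu$ unit intervals. As $\mathcal N$ has a real basis, $k-\re e_t$ is orthogonal to $\mathcal N$. We may thus assume that $k$ itself is.

Now solve $\rho(-\DD)\varphi=k$ with $\varphi=0$ to the left of the support of $k$. To the right of the support, variation of constants expresses $\varphi(s)$ as the integral of $k$ against an element of $\mathcal N$. Hence $\varphi\in C_c^\infty$.

\emph{Step 3.} Let $\lambda_1,\ldots,\lambda_{pm}$ be the eigenvalues of $\A$, let $\mathsf S_h$ be the shift $a\mapsto a(\cdot-h)$, and put
\[
a=R(-\DD)\varphi,\qquad a_h=\prod_{i=1}^{pm}\frac{\mathsf S_h-\ee^{h\lambda_i}}h\,a .
\]
The product corresponds to the autoregressive filter of the sampled process, cf.\ \cite[Lemma 2.1]{BL}. We have $h\sum_ja_h(jh)\Y(jh)=\int K\dd\Lb$ with $K(s)=h\sum_ja_h(jh)\kappa(jh-s)$. This kernel vanishes to the right of the support of $a_h$. To the left of the support of $a$, the Cayley--Hamilton theorem gives
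\[
K(s)=h^{1-pm}\sum_ja(jh)\underline B\ee^{\A(jh-s)}\prod_i\big(\ee^{\A h}-\ee^{h\lambda_i}\big)E_p=0 .
\]
As $h\to0$, $a_h$ tends uniformly to $a_0=(\det P)(-\DD)a$. Since $\kappa$ has bounded variation, the Riemann sums $K(s)$ tend uniformly to $\int a_0(t)\kappa(t-s)\dd t$. By \eqref{eq-inverse} and Fourier inversion, this limit is $\rho(-\DD)\varphi(s)\I=k(s)\I$. All supports lie in a fixed interval, so $\md{K-k\I}\to0$.
\end{proof}

\subsection{Approximation of the empirical characteristic function}
If $\mathcal Z\neq\emptyset$, the kernel $I_{(0,1]}$ of a single increment need not satisfy the condition of Proposition~\ref{prop-filter}. We therefore use sums of $n$ increments, which share one bounded correction. Averaging over their positions will separate the increments again.

Fix $n\in\N$. Put $k_t=I_{(t,t+1]}$ for $1\le t\le n$, and $k_0=(k_1+\dots+k_n)^\sharp$. The Fourier transform of $I_{(1,n+1]}$ is at most $2/|\omega|$ in modulus, so $k_0$ is bounded uniformly in $n$. For an integer $M>n$ define
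\[
k_{\bl}=\sum_{t=0}^nk_t(\cdot-l_tM),\qquad \bl=(l_0,\ldots,l_n)\in\{1,\ldots,n^3\}^{n+1}.
\]
For $\omega\in\mathcal Z$ we have $\hat k_{\bl}(\omega)=\sum_t\hat k_t(\omega)(\ee^{\ii\omega l_tM}-1)$. By Dirichlet's simultaneous approximation theorem, $M=M_n$ can be chosen so that all $\ee^{\ii\omega M}$, $\omega\in\mathcal Z$, are as close to one as we wish. Then all $k_{\bl}^\sharp$ are as small as we wish.

Apply Proposition~\ref{prop-filter} to each $k_{\bl}+k_{\bl}^\sharp$. We obtain $S_n\in\N$, $\eta_n>0$ and, for $h\le\eta_n$, kernels $K_{\bl}$ with
\begin{equation}\label{eq-kernels}
\|k_{\bl}\|_\infty,\ \|K_{\bl}\|_\infty\le C_0,\qquad \md{K_{\bl}-k_{\bl}\I}\le n^{-n}.
\end{equation}
Here $C_0$ does not depend on $n$, and we take $S_n$ so large that $k_{\bl}$ also vanishes outside $[-S_n,S_n]$. For the integers $S_n\le j\le N-S_n$, the variables $\xi_{\bl,j}=\int K_{\bl}(s-j)\dd\Lb(s)$ are functions of the observations. A \emph{time average} will mean an average over these $j$, and $\av$ denotes the average over $\bl$. Let $\hat\Phi_{\bl}(u)$ be the time average of $\ee^{\ii\langle u,\xi_{\bl,j}\rangle}$, and put
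\[
\Phi_{\bl}(u)=\E\hat\Phi_{\bl}(u)=\exp\int\psi(K_{\bl}(s)^Tu)\,\dd s,\qquad z_{\bl}(u)=\hat\Phi_{\bl}(u)/\Phi_{\bl}(u)-1 .
\]

We next let $n$ grow. For fixed $n$, the following holds uniformly in $\Lb\in\mathcal L(n)$ and $h\le\eta_n$. The sequences $(\xi_{\bl,j})_j$ are $2S_n$-dependent. Their marginal laws are tight, and $\Phi_{\bl}$ is bounded away from zero on balls, by \eqref{eq-small}. Also
\[
\E\sup_{\|u-v\|\le\delta}|\hat\Phi_{\bl}(u)-\hat\Phi_{\bl}(v)|\le\E\min(2,\delta\|\xi_{\bl,0}\|).
\]
Chebyshev's inequality on a finite net thus yields $N_n\ge(S_n+n^n)^4$ such that
\begin{equation}\label{eq-branch}
\Pb\Big(\max_{\bl}\sup_{\|u\|\le n}|z_{\bl}(u)|\le\tfrac12\Big)\ge1-\frac1n
\qquad\text{for }N\ge N_n,\ h\le\eta_n,\ \Lb\in\mathcal L(n).
\end{equation}
From now on $h=h_N$, and $n=n_N$ is the largest integer with $N\ge N_n$ and $h_N\le\eta_n$. Since $h_N\to0$, we have $n_N\to\infty$.

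Let $\log\hat\Phi_{\bl}(u)$ be the logarithm obtained by continuation along the segment from $0$ to $u$. For a continuous function $\chi$ with $\chi(0)=0$ define
\begin{equation}\label{eq-def}
\mathcal A_N\chi(u)=\frac1n\av\int\chi(K_{\bl}(s)^Tu)\,\dd s,\qquad
\tilde\phi_N(u;\chi)=\exp\Big\{\frac1n\av\log\hat\Phi_{\bl}(u)+\chi(u)-\mathcal A_N\chi(u)\Big\}.
\end{equation}
The function $\chi$ is a guess for $\psi$, and it enters only through the bias correction $\chi-\mathcal A_N\chi$. We first consider the correct guess.

\begin{theorem}\label{thm-ecf}
For every $c>0$ and $u\in\R^m$, $\sqrt N\,\big(\tilde\phi_N(u;\psi)-\phi_N(u)\big)\to0$ in probability, uniformly in $\Lb\in\mathcal L(c)$.
\end{theorem}

\begin{proof}
Let $n\ge\max(c,\|u\|)$, and omit the argument $u$. All constants below are uniform over $\mathcal L(c)$.

\emph{Step 1.} On the event in \eqref{eq-branch} we have $\log\hat\Phi_{\bl}=\int\psi(K_{\bl}^Tu)\dd s+\Log(1+z_{\bl})$. Hence
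\begin{equation}\label{eq-log}
\Big|\frac1n\av\log\hat\Phi_{\bl}-\mathcal A_N\psi-\frac1n\av z_{\bl}\Big|\le\av|z_{\bl}|^2 .
\end{equation}

\emph{Step 2.} Define $\hat\Phi^0_{\bl}$, $\Phi^0_{\bl}$ and $z^0_{\bl}$ as above, with $k_{\bl}\I$ in place of $K_{\bl}$. We apply Lemma~\ref{lem-wu} to
\[
F=\ee^{\ii\Lb[K_{\bl}^Tu]}-\ee^{\ii\Lb[k_{\bl}u]}.
\]
By \eqref{eq-small} and \eqref{eq-kernels}, $\|F\|_2\le Cn^{-n}$. For the $n+1$ intervals $(j,j+1]$ that carry $k_{\bl}$, we use $\|F-F^{(j)}\|_2\le2\|F\|_2$. For every other $j$, only the first term of $F$ changes, and \eqref{eq-small} gives
\[
\|F-F^{(j)}\|_2\le C\Big(\int_j^{j+1}\varpi(\|K_{\bl}-k_{\bl}\I\|)\dd s\Big)^{1/2}.
\]
It follows that
\[
\big\|(\hat\Phi_{\bl}-\Phi_{\bl})-(\hat\Phi^0_{\bl}-\Phi^0_{\bl})\big\|_2\le Cn^{1-n}N^{-1/2},\qquad |\Phi_{\bl}-\Phi_{\bl}^0|\le Cn^{-n}.
\]
The same lemma gives $\|\hat\Phi^0_{\bl}-\Phi^0_{\bl}\|_2\le CnN^{-1/2}$. Since $\int\varpi(\|K_{\bl}\|)\dd s\le Cn$, both $|\Phi_{\bl}|$ and $|\Phi_{\bl}^0|$ are at least $\ee^{-Cn}$. Therefore
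\[
\|z_{\bl}-z^0_{\bl}\|_2\le\ee^{Cn}n^{-n}N^{-1/2}=o(N^{-1/2}),\qquad \E|z_{\bl}|^2\le\ee^{Cn}/N=o(N^{-1/2}),
\]
where the last step uses $N\ge n^{4n}$.

\emph{Step 3.} The intervals $(t+lM,t+lM+1]$, for $0\le t\le n$ and $1\le l\le n^3$, are disjoint. Hence $\av z^0_{\bl}$ is the time average of the shifts of
\[
\prod_{t=0}^n(1+a_t)-1=\sum_{t=0}^na_t+\varrho,\qquad
a_t=\frac1{n^3}\sum_{l=1}^{n^3}\Big(\frac{\ee^{\ii\Lb[k_t(\cdot-lM)u]}}{\E\ee^{\ii\Lb[k_tu]}}-1\Big).
\]
The $a_t$ are independent and centred, with $\E|a_t|^2\le Cn^{-3}$. So $\varrho$ is centred, and by orthogonality
\[
\E|\varrho|^2\le\sum_{i\ge2}\binom{n+1}i(Cn^{-3})^i\le C'n^{-4}.
\]
The variable $\varrho$ is independent of its shift by $j$ unless $j=t+lM$ with $|t|\le n$ and $|l|<n^3$. There are at most $6n^4$ such $j$. Thus the time average of $\varrho$ is $O(N^{-1/2})$ in $L^2$.

The time average of $a_0$ is an average of means of independent centred variables, so it is also $O(N^{-1/2})$ in $L^2$. For $t\ge1$, the time average of $a_t$ differs from $\delta_N=\phi_N\ee^{-\psi}-1$ by at most $CS_n/N\le CN^{-3/4}$. Altogether,
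\[
\Big\|\frac1n\av z^0_{\bl}-\delta_N\Big\|_2\le\frac C{n\sqrt N}+CN^{-3/4}.
\]
With \eqref{eq-log} and Step 2 this gives $\tilde\phi_N(u;\psi)=\exp\{\psi+\delta_N+o_p(N^{-1/2})\}$. The claim follows because $\delta_N=O_p(N^{-1/2})$ and $\ee^\psi(1+\delta_N)=\phi_N$.
\end{proof}

The effect of an incorrect guess is given by the identity
\begin{equation}\label{eq-guess}
\tilde\phi_N(u;\psi+\delta)=\tilde\phi_N(u;\psi)\exp\{\delta(u)-\mathcal A_N\delta(u)\}.
\end{equation}
The next lemma shows that this effect is of smaller order than $\delta$.

\begin{lemma}\label{lem-bias}
Let $\delta$ be a possibly random continuous function on the ball $\|v\|\le C_0\|u\|$. Assume that, on this ball,
\[
\E|\delta(v)|\le\Gamma\varpi(\|v\|),\qquad \E|\delta(v)-\delta(w)|\le\epsilon+\Gamma\varpi(\|v-w\|).
\]
Then $\E|\delta(u)-\mathcal A_N\delta(u)|\le2\epsilon+C\Gamma/n$, where $C$ depends only on $u$, $C_0$ and $\varpi$.
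\end{lemma}

\begin{proof}
We have $\int\delta(k_{\bl}u)\dd s=n\delta(u)+\int_0^1\delta(k_0u)\dd s$, and the last term has mean modulus at most $C\Gamma$. Use the second hypothesis on the $n+1$ intervals that carry $k_{\bl}$, and the first elsewhere. With \eqref{eq-kernels} this gives
\[
\E\int|\delta(K_{\bl}^Tu)-\delta(k_{\bl}u)|\,\dd s\le(n+1)\epsilon+C\Gamma.
\]
Average over $\bl$ and divide by $n$.
\end{proof}

\section{Estimation of the characteristic exponent from low-frequency observations}\label{sec-low}
In this section $\E\|\Lb(1)\|^2<\infty$, and no parametric model is used. Call $\tau>0$ \emph{admissible} if $z\mapsto\ee^{\tau z}$ is injective on the spectrum of $\A$. The admissible values form an open set that contains all small $\tau$. For such $\tau$, Hermite interpolation gives unique $c_0,\ldots,c_{pm-1}$ for which $\sum_kc_k\ee^{k\tau z}+1/z$ vanishes at the zeros of $\det P$, counted with multiplicity. These numbers are real and continuous in $\tau$, and $\sum_kc_k\ee^{k\tau\A}=-\A^{-1}$. Put
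\[
H=A_p(B_0^TB_0)^{-1}B_0^T,\qquad V(t)=H\Y(t),\qquad Z(t)=\sum_{k=0}^{pm-1}c_kV(t+k\tau).
\]
The following formula extends the classical relation between the stationary law of an Ornstein--Uhlenbeck process and its driver; see, e.g., \cite{BNS}.

\begin{theorem}\label{thm-formula}
For every admissible $\tau$ and every $u\in\R^m$,
\begin{equation}\label{eq-formula}
\psi(u)=\ii\,\frac{\E\big[\langle u,V(0)\rangle\ee^{\ii\langle u,Z(0)\rangle}\big]}{\E\,\ee^{\ii\langle u,Z(0)\rangle}} .
\end{equation}
\end{theorem}

\begin{proof}
Let $\gamma(t)=-(H\underline B\A^{-1}\ee^{\A t}E_p)^Tu$. Since $-\underline B\A^{-1}E_p=B_0A_p^{-1}$, we have $\gamma(0)=u$. Also $\gamma$ and $\gamma'$ decay exponentially. At time $-t<0$, the kernel of $\langle u,Z(0)\rangle$ is $\gamma(t)$ and that of $\langle u,V(0)\rangle$ is $-\gamma'(t)$. The latter kernel vanishes at positive times. By \eqref{eq-cf},
\[
\E\ee^{\ii\langle u,Z(0)+\epsilon V(0)\rangle}=\E\ee^{\ii\langle u,Z(0)\rangle}\exp\int_0^\infty\big[\psi(\gamma-\epsilon\gamma')-\psi(\gamma)\big]\dd t ,
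\]
and the first factor on the right is not zero. The exponent $\psi$ is continuously differentiable. Differentiate at $\epsilon=0$ and use $-\int_0^\infty(\psi\circ\gamma)'\dd t=\psi(u)$.
\end{proof}

Let $\tau_N\in h_N\N$ converge to an admissible value. This is possible if $h_N\to0$, and also if $h_N$ is constant and admissible. Define $\hat\psi_N$ by \eqref{eq-formula} with $\tau=\tau_N$, replacing both expectations by averages over $(V(j),Z(j))$ for the integers $0\le j\le N-pm\tau_N$.

\begin{proposition}\label{prop-pilot}
For every closed ball centred at zero there are events $\mathcal E_N$ with $\Pb(\mathcal E_N)\to1$ and the following property. On the ball, the functions $\delta_N=\sqrt N(\hat\psi_N-\psi)I_{\mathcal E_N}$ are continuous, satisfy $\E|\delta_N(v)|\le C\|v\|$, and are uniformly equicontinuous as maps into $L^1(\Pb)$. In particular, $\hat\psi_N(u)$ is $\sqrt N$-consistent.
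\end{proposition}

\begin{proof}
Let $U_j(v)=(1,V(j)^T)^T\ee^{\ii\langle v,Z(j)\rangle}$. Denote its sample mean by $\bar U(v)$ and the first coordinate of that mean by $d_N(v)$. With $\mathbb G_N=\sqrt N(\bar U-\E\bar U)$, Theorem~\ref{thm-formula} gives
\begin{equation}\label{eq-ratio}
\sqrt N\big(\hat\psi_N(v)-\psi(v)\big)=\big(-\psi(v),\ii v^T\big)\,\mathbb G_N(v)/d_N(v).
\end{equation}

Let $t_0=\sup_Npm\tau_N$. For $j>t_0$ write $V(j)=V'+V''$ and $Z(j)=Z'+Z''$, where $V''$ and $Z''$ are the integrals over $(-\infty,t_0]$. These have $L^2$-norms $O(\ee^{-cj})$ for some $c>0$. The pair $(V',Z')$ is independent of $(Z'',U_0)$. Hence
\[
\big\|U_j(v)-(1,V'^T)^T\ee^{\ii\langle v,Z'\rangle}\big\|_2\le\|V''\|_2+\|v\|(1+\|V'\|_2)\|Z''\|_2\le C\ee^{-cj}.
\]
Summing covariances, we obtain on the ball
\[
\|\mathbb G_N(v)\|_2\le C,\qquad \|\mathbb G_N(v)-\mathbb G_N(w)\|_2^2\le C\|U_0(v)-U_0(w)\|_2 .
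\]
For every $b>0$,
\[
\|U_0(v)-U_0(w)\|_2^2\le4\E\big[(1+\|V(0)\|^2)I_{\{\|V(0)\|>b\}}\big]+(1+b^2)\|v-w\|^2\E\|Z(0)\|^2 .
\]
So the $\mathbb G_N$ are uniformly equicontinuous in $L^2$.

By \eqref{eq-cf}, there is $c'>0$ with $|\E d_N|\ge2c'$ on the ball for all large $N$. The sample mean of $\|Z(j)\|$ is a Lipschitz constant for $d_N$ and is bounded in $L^2$. Together with pointwise convergence, this shows that $\mathcal E_N=\{\inf|d_N|\ge c'\}$ has probability tending to one. It also shows that $I_{\mathcal E_N}/d_N$ is bounded and is Lipschitz as a map into $L^2$. The claims now follow from \eqref{eq-ratio} and the Cauchy--Schwarz inequality, because $\psi$ is locally Lipschitz and $\psi(0)=0$.
\end{proof}

\begin{theorem}\label{thm-free}
Let $h_N\to0$, and construct $\tilde\phi_N$ with $\varpi(t)=t$. For every square-integrable L\'evy process and every $u\in\R^m$,
\[
\tilde\phi_N(u;\hat\psi_N)=\phi_N(u)+o_p(N^{-1/2}).
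\]
\end{theorem}

\begin{proof}
For each $\epsilon>0$, the functions $\delta_N$ of Proposition~\ref{prop-pilot} satisfy the hypotheses of Lemma~\ref{lem-bias} with some $\Gamma$ independent of $N$. Hence $\E|\delta_N(u)-\mathcal A_N\delta_N(u)|\to0$. Now apply \eqref{eq-guess} and Theorem~\ref{thm-ecf}.
\end{proof}

\section{Generalized method of moments estimation}\label{sec-gmm}
Let $(\Lb_\vt)_{\vt\in\Theta}$ be a family of L\'evy processes with exponents $\psi_\vt$, and let $\Y$ be driven by $\Lb=\Lb_{\vt_0}$. Write $\E_\vt f=\E f(\Lb_\vt(1))$ and $\phi_\vt=\ee^{\psi_\vt}$. Let $g_\vt=g(\cdot,\vt):\R^m\to\R^\ell$ be measurable moment functions. We impose the classical GMM conditions, which are contained in those of \cite[Theorem 6.1]{BS}.

\begin{assumption}\label{as-3}\leavevmode
\begin{enumerate}[i)]
\item The set $\Theta\subset\R^r$ is compact, and $\vt_0$ is an interior point.
\item Almost surely, $g(\Lb(1),\cdot)$ is continuous on $\Theta$ and continuously differentiable on a fixed neighbourhood $U$ of $\vt_0$. Both $\E_{\vt_0}\sup_\Theta\|g_\vt\|^2$ and $\E_{\vt_0}\sup_U\|\nabla_\vt g_\vt\|$ are finite.
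\item $\E_{\vt_0}g_\vt=0$ if and only if $\vt=\vt_0$. The matrix $\Omega_0=\E_{\vt_0}g_{\vt_0}g_{\vt_0}^T$ is positive definite, and $G_0=-\E_{\vt_0}\nabla_\vt g_\vt|_{\vt=\vt_0}$ has rank $r$.
\item The positive definite matrices $W_N$ are functions of the observations and converge in probability to a positive definite matrix $W$.
\end{enumerate}
\end{assumption}

Write $\|x\|_{W_N}^2=x^TW_Nx$. The benchmark $\hat\vt_N$ minimizes $\|N^{-1}\sum_jg_\vt(\Delta\Lb_j)\|_{W_N}$ over $\Theta$. Its asymptotic covariance matrix is \cite[Theorem 3.4]{NM}
\[
\Sigma=(G_0^TWG_0)^{-1}G_0^TW\Omega_0WG_0(G_0^TWG_0)^{-1}.
\]

\begin{definition}
The model is \emph{regular at} $\vt_0$ if the following hold.
\begin{enumerate}[i)]
\item The laws of $\Lb_\vt(1)$ have densities $s_\vt^2$, with $s_\vt\ge0$, with respect to some $\sigma$-finite measure $\mu$. The map $\vt\mapsto s_\vt\in L^2(\mu)$ is continuous on $\Theta$ and has a Fr\'echet derivative $\dot s$ at $\vt_0$.
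\item For all $\vt\in\Theta$, $\E_\vt\|g_\vt\|^2<\infty$ and $\E_\vt g_\vt=0$. The map $\vt\mapsto\E_\vt\|g_\vt\|^2$ is continuous at $\vt_0$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm-main}
Let Assumptions \ref{as-1}--\ref{as-3} hold, and let $h_N\to0$ at any speed. Suppose that either
\begin{enumerate}[(a)]
\item the model is regular at $\vt_0$; or
\item $\E\|\Lb_{\vt_0}(1)\|^2<\infty$ and $g(x,\vt)=\re\sum_{k=1}^J\beta_k(\vt)\ee^{\ii\langle u_k,x\rangle}$, with $u_k\in\R^m$ and continuous $\beta_k:\Theta\to\C^\ell$.
\end{enumerate}
Then there are estimators $\tilde\vt_N$, computed from the observations by a rule that does not depend on $\vt_0$, such that
\[
\sqrt N(\tilde\vt_N-\hat\vt_N)\xrightarrow{p}0\qquad\text{and}\qquad\sqrt N(\tilde\vt_N-\vt_0)\xrightarrow{d}N(0,\Sigma).
\]
\end{theorem}

\begin{proof}
Put $\bar g_N=N^{-1}\sum_jg_{\vt_0}(\Delta\Lb_j)$. Each estimator below is a consistent minimizer of $\|m_N\|_{W_N}$, for a random function that satisfies, as $\vt\to\vt_0$,
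\begin{equation}\label{eq-lin}
m_N(\vt)=\bar g_N-G_0(\vt-\vt_0)+o_p\big(N^{-1/2}+\|\vt-\vt_0\|\big).
\end{equation}
By Lemma~\ref{lem-gmm}, every such minimizer equals $\vt_0+(G_0^TWG_0)^{-1}G_0^TW\bar g_N+o_p(N^{-1/2})$. Both assertions then follow, the second by the central limit theorem for $\bar g_N$.

\emph{Step 1: the benchmark and case (b).} For $m_N(\vt)=N^{-1}\sum_jg_\vt(\Delta\Lb_j)$, consistency and \eqref{eq-lin} follow in the usual way from the uniform law of large numbers \cite[Lemma 2.4]{NM}, applied to $g$ and $\nabla_\vt g$. In case (b) take
\[
m_N(\vt)=\re\sum_{k=1}^J\beta_k(\vt)\tilde\phi_N(u_k;\hat\psi_N)
\]
and minimize over $\Theta$. By Theorem~\ref{thm-free}, this function differs from the previous one by $o_p(N^{-1/2})$ uniformly on $\Theta$. So consistency and \eqref{eq-lin} carry over. The remaining steps treat case (a).

\emph{Step 2: a growing set of frequencies.} Construct $\tilde\phi_N$ with the modulus of Lemma~\ref{lem-reg}. Part i) of that lemma allows us to apply Theorem~\ref{thm-ecf}, and also Lemma~\ref{lem-bias} with $\delta=\psi_\vt-\psi_{\vt_0}$ and $\epsilon=0$. By \eqref{eq-guess},
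\begin{equation}\label{eq-unif}
|\tilde\phi_N(u;\psi_\vt)-\phi_N(u)|\le\zeta_N(u)\big(N^{-1/2}+\|s_\vt-s_{\vt_0}\|_2\big)\qquad\text{for all }\vt\in\Theta,
\end{equation}
where $\zeta_N(u)\to0$ in probability, uniformly over the true parameter in $\Theta$. Fix a dense sequence $(u_k)$ in $\R^m$. By this uniformity there are integers $J_N\to\infty$, not depending on $\vt_0$, with
\[
J_N\le N^{1/8},\qquad J_N^2\max_{k\le J_N}\zeta_N(u_k)\xrightarrow{p}0 .
\]
Differentiability and $\|s_\vt\|_2=1$ also give $\|s_\vt-s_{\vt_0}\|_2\le C\|\vt-\vt_0\|$ on $\Theta$.

\emph{Step 3: a preliminary estimator.} Let $\bar\vt_N$ minimize
\[
\sum_{k\le J_N}2^{-k}\,|\tilde\phi_N(u_k;\psi_\vt)-\phi_\vt(u_k)|
\]
over the grid $\Theta\cap N^{-1/2}\Z^r$. By \eqref{eq-unif}, this criterion equals, uniformly on $\Theta$,
\[
\sum_{k\le J_N}2^{-k}|\phi_{\vt_0}(u_k)-\phi_\vt(u_k)|+O_p(N^{-1/2})+o_p(\|\vt-\vt_0\|).
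\]
It is $O_p(N^{-1/2})$ at the grid point nearest to $\vt_0$. Lemma~\ref{lem-reg} iii) therefore gives $\bar\vt_N-\vt_0=O_p(N^{-1/2})$.

\emph{Step 4: approximation of the moment function.} For each grid point $\vt$, let $f_{N,\vt}$ minimize $\E_\vt\|f-g_\vt\|^2$ among the functions
\[
f(x)=\re\sum_{k\le J_N}\beta_k\ee^{\ii\langle u_k,x\rangle},\qquad \beta_k\in\C^\ell,\quad \|\beta_k\|\le J_N .
\]
Consider nonrandom grid points $\vt_N=\vt_0+O(N^{-1/2})$, and put $f_N=f_{N,\vt_N}$. By uniqueness of Fourier transforms, trigonometric polynomials with frequencies $u_k$ are dense in $L^2(s_{\vt_0}^2\mu)$. For a fixed such polynomial $f$, Lemma~\ref{lem-reg} ii) gives $\|(f-g_{\vt_N})s_{\vt_N}\|_2\to\|(f-g_{\vt_0})s_{\vt_0}\|_2$. Hence $\|(f_N-g_{\vt_N})s_{\vt_N}\|_2\to0$.

For $\|\vt-\vt_0\|\le2N^{-1/3}$ we have $\|f_N(s_\vt-s_{\vt_N})\|_2\le CN^{1/4}N^{-1/3}$. Using Lemma~\ref{lem-reg} ii) again, we conclude that
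\[
\|f_Ns_\vt-g_{\vt_0}s_{\vt_0}\|_2\to0\qquad\text{uniformly for }\|\vt-\vt_0\|\le2N^{-1/3}.
\]
Taking $\vt=\vt_0$ and computing the variance gives the first of the following relations. The second, which is uniform in the same range, follows from the formula for $G_0$ in Lemma~\ref{lem-reg} ii):
\begin{align*}
\frac1N\sum_jf_N(\Delta\Lb_j)-\E_{\vt_0}f_N&=\bar g_N+o_p(N^{-1/2}),\\
\E_\vt f_N-\E_{\vt_0}f_N=\int f_N(s_\vt+s_{\vt_0})(s_\vt-s_{\vt_0})\,\dd\mu&=G_0(\vt-\vt_0)+o(\|\vt-\vt_0\|).
\end{align*}
With probability arbitrarily close to one, $\bar\vt_N$ is one of a bounded number of such grid points. So both relations hold in probability for $f_{N,\bar\vt_N}$.

Let $\bar\beta_k$ be the coefficients of $f_{N,\bar\vt_N}$, and define
\[
m_N(\vt)=\re\sum_{k\le J_N}\bar\beta_k\big(\tilde\phi_N(u_k;\psi_\vt)-\phi_\vt(u_k)\big).
\]
Let $\tilde\vt_N$ minimize $\|m_N\|_{W_N}$ over $\Theta_N=\{\vt\in\Theta:\|\vt-\bar\vt_N\|\le N^{-1/3}\}$. This estimator is consistent by Step 3. Since $\sum_k\|\bar\beta_k\|\le J_N^2$, Step 2 and the two relations give \eqref{eq-lin} uniformly on $\Theta_N$.
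\end{proof}

\begin{remark}
Case (b) contains the characteristic function estimator of \cite[Section 6]{BS}, because $u_k=0$ is allowed. Case (a) contains maximum likelihood for Gamma processes, the example simulated in \cite[Section 7]{BS}, on any compact parameter set. Its score involves $\log x$ and so has no bounded derivative of any order in $x$. Case (a) also admits drivers without a mean, such as Cauchy processes with unknown location and scale.
\end{remark}

\section{Necessity of the assumptions}\label{sec-nec}
The first result shows that the rank condition and $h_N\to0$ characterize when the benchmark can be reached in all regular models.

\begin{theorem}\label{thm-nec}
Let $P$ satisfy Assumption~\ref{as-1}, and suppose that $\rank B_0<m$ or $h_N\not\to0$. Then there is a model that is regular and satisfies Assumption~\ref{as-3} at every interior $\vt_0$, but in which no estimators $\check\vt_N$ satisfy $\sqrt N(\check\vt_N-\vt_0)\xrightarrow{d}N(0,\Sigma)$ for all interior $\vt_0$.
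\end{theorem}

\begin{proof}
Let $v$ be a unit vector and $w$ a standard Brownian motion. Take $\Lb_\vt(t)=(\vt t+w(t))v$, $\Theta=[-1,1]$ and $g(x,\vt)=\langle v,x\rangle-\vt$. This model is regular and has $\Sigma=1$. If $\rank B_0<m$, choose $v$ with $B_0A_p^{-1}v=0$. Then the law of $\Y$ does not depend on $\vt$.

Otherwise $h_N$ equals a fixed $h$ along a subsequence, to which we pass. The observations are functions of the independent vectors
\begin{equation}\label{eq-cells}
\X(0),\qquad \int_{(j-1)h}^{jh}\ee^{\A(jh-s)}E_p\,\dd\Lb(s),\quad 1\le j\le N/h .
\end{equation}
The coordinates of $\ee^{\A s}E_pv$ are analytic and vanish at $+\infty$, so their span in $L^2[0,h]$ does not contain the constant $1$. Their integrals over $[0,h]$ are not all zero. The projection of $1$ onto the span therefore has squared norm $\alpha h$ with $0<\alpha<1$.

Expanding in orthonormal bases shows that \eqref{eq-cells} is a Gaussian shift experiment with Fisher information $\mathcal I_N=\alpha N+O(1)$. Thus $\check\vt_N$ is a function of a variable $\zeta\sim N(\vt,\mathcal I_N^{-1})$ and an independent ancillary statistic. The density of $\zeta$ is at most $(\mathcal I_N/2\pi)^{1/2}$, and $|\zeta|\le1+\delta$ with probability tending to one for each $\delta>0$. By Fubini's theorem,
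\[
\limsup_N\int_{-1}^1\Pb_\vt\big(\sqrt N|\check\vt_N-\vt|\le\epsilon\big)\dd\vt\le4\epsilon\sqrt{\alpha/2\pi}.
\]
A standard normal limit would make the left side equal to $(4\epsilon+o(\epsilon))/\sqrt{2\pi}$. This is impossible for small $\epsilon$.
\end{proof}

The second result shows that the trigonometric polynomial in case (b) cannot be replaced by a smooth trigonometric series. For minimum-phase $Q$, the example meets every hypothesis of \cite[Theorem 6.5]{BS} except $Nh_N\to0$. The proof uses moment matching and the standard reduction to two-point tests \cite[Chapter 2]{Tsy}.

\begin{theorem}\label{thm-irr}
Let $m=1$, and let $P$ satisfy Assumption~\ref{as-1}. There are a periodic $f\in C^\infty(\R)$, a compact interval $\Theta$, L\'evy processes $(\Lb_\vt)_{\vt\in\Theta}$ with moments of all orders, and a sequence $h_N\to0$ with the following properties. The function $g(x,\vt)=f(x)-\vt$ satisfies Assumption~\ref{as-3} at every interior $\vt_0$. No estimators $\check\vt_N$ satisfy $\check\vt_N-\vt_0=O_p(N^{-1/2})$ for all interior $\vt_0$.
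\end{theorem}

\begin{proof}
\emph{Step 1: the drivers.} Let $\epsilon_1>\epsilon_2>\cdots$ be negative integer powers of two. Put
\[
u_j=2\pi/\epsilon_j,\qquad a_j=\epsilon_j^j,\qquad N_j=\epsilon_j^{-3j},\qquad f(x)=\sum_ja_j\cos(u_jx).
\]
Then $f$ is smooth and periodic. Let $C_j$ be the constant of Lemma~\ref{lem-tv} for $h=1/j$ and $k=8j$. Choose the $\epsilon_j$ successively so small that, for all $j$,
\begin{gather}
u_j\sum_{i>j}\big(\epsilon_i^{1/2}+4i\epsilon_i\big)\le\frac1{10},\qquad 2\sum_{i<j}\Big(\frac{u_i\epsilon_j}4\Big)^{8j}\le\frac{a_j}4,\qquad\sum_{i>j}a_i<\frac{a_j}4,\label{eq-fast}\\
(jN_j+1)C_j\epsilon_j^{4j}\le\tfrac12.\label{eq-fast2}
\end{gather}
Let $L^{j,0}$ and $L^{j,1}$ be the processes of Lemma~\ref{lem-tv} with $\epsilon=\epsilon_j$ and $k=8j$, independent for different $j$. They satisfy $\E|L^{j,b}(1)|\le\epsilon_j^{1/2}+4j\epsilon_j$. For $\sigma\in\{0,1\}^{\N}$, the sum $L^\sigma=\sum_jL^{j,\sigma_j}$ is thus a L\'evy process with bounded jumps. The map
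\[
\sigma\mapsto\vt(\sigma)=\E f(L^\sigma(1))=\sum_ia_i\re\E\ee^{\ii u_iL^\sigma(1)}
\]
is continuous in the product topology.

\emph{Step 2: the parametrization.} Consider $\E\ee^{\ii u_iL^\sigma(1)}$. The components $j<i$ contribute the factor one, because their jumps lie in $\epsilon_i\Z$. Component $i$ contributes $\ee^{-2\sigma_i}$. By \eqref{eq-fast}, the remaining components contribute a factor within $1/10$ of one, and its modulus is less than one. In particular, $0<\vt(\sigma)<f(0)$.

Let $\sigma$ and $\sigma'$ differ only in coordinate $j$. The terms $i>j$ of $\vt(\sigma)$ and $\vt(\sigma')$ agree. The $j$th terms differ by between $\frac34a_j$ and $a_j$. The exponents of $L^{j,0}$ and $L^{j,1}$ differ by $2^{1-8j}(1-\ee^{\ii u\epsilon_j/2})^{8j}$, so by \eqref{eq-fast} the terms $i<j$ contribute at most $a_j/4$. Hence
\begin{equation}\label{eq-sep}
a_j/2\le|\vt(\sigma)-\vt(\sigma')|\le2a_j .
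\end{equation}
With continuity and the last condition in \eqref{eq-fast}, this shows that $\sigma\mapsto\vt(\sigma)$ is injective.

Let $\Theta\subset(0,f(0))$ be a compact interval whose interior contains all $\vt(\sigma)$, and put $\Lb_{\vt(\sigma)}=L^\sigma$. For every other $\vt\in\Theta$, let $\Lb_\vt$ be the centred Brownian motion with $\E_\vt f=\vt$. Each $\Lb_\vt(1)$ charges every neighbourhood of zero, and $f(0)>\vt$. So $\Omega_0>0$, and Assumption~\ref{as-3} holds with $W_N=1$.

\emph{Step 3: the lower bound.} Put $N_0=0$ and $h_N=1/j$ for $N_{j-1}<N\le N_j$. At $N=N_j$ there are $jN_j+1$ vectors in \eqref{eq-cells}. By Lemma~\ref{lem-tv} and \eqref{eq-fast2}, changing $\sigma_j$ alters the probability of any event determined by the observations by at most $1/2$. By \eqref{eq-sep}, the probabilities of an estimation error of at least $a_j/4$ under $\sigma$ and $\sigma'$ therefore add up to at least $1/2$. Integration with respect to fair coin tossing gives
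\[
\int\Pb_{\vt(\sigma)}\big(|\check\vt_{N_j}-\vt(\sigma)|\ge a_j/4\big)\,\dd\sigma\ge\tfrac14\qquad\text{for all }j.
\]
Since $\sqrt{N_j}\,a_j\to\infty$, $\sqrt N$-consistency at every $\vt(\sigma)$ would contradict dominated convergence.
\end{proof}

\appendix
\section{Auxiliary results}
\subsection{Auxiliary results for Section~\ref{sec-rec}}
The first lemma is a standard bound in terms of the dependence measure of \cite{Wu}.

\begin{lemma}\label{lem-wu}
Let $F$ be a square-integrable function of finitely many of the independent blocks $(\Lb(j+s)-\Lb(j))_{0\le s\le1}$, $j\in\Z$. Let $F_i$ be its shift by $i$, and let $F^{(j)}$ result from replacing block $j$ by an independent copy. For every finite $\mathcal J\subset\Z$,
\[
\Big\|\sum_{i\in\mathcal J}(F_i-\E F)\Big\|_2\le|\mathcal J|^{1/2}\sum_j\|F-F^{(j)}\|_2 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal F_j$ be generated by the blocks up to $j$, and put $\mathcal P_j=\E[\,\cdot\,|\mathcal F_j]-\E[\,\cdot\,|\mathcal F_{j-1}]$. The sum equals $\sum_j\sum_{i\in\mathcal J}\mathcal P_{i+j}F_i$. For fixed $j$ the terms are orthogonal, and each has the norm of $\mathcal P_jF=\E[F-F^{(j)}|\mathcal F_j]$.
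\end{proof}

\subsection{Auxiliary results for Section~\ref{sec-gmm}}
The next argument follows \cite{PP}.

\begin{lemma}\label{lem-gmm}
Let $\Theta_N\subset\Theta$ be random sets which, for each $c$, contain the ball $\|\vt-\vt_0\|\le cN^{-1/2}$ with probability tending to one. Suppose that \eqref{eq-lin} holds along every random sequence in $\Theta_N$ that tends to $\vt_0$ in probability. Then every consistent minimizer $\vt_N$ of $\|m_N\|_{W_N}$ over $\Theta_N$ satisfies
\[
\vt_N=\vt_0+(G_0^TWG_0)^{-1}G_0^TW\bar g_N+o_p(N^{-1/2}).
\]
\end{lemma}

\begin{proof}
Comparison with $\vt_0$ gives $m_N(\vt_N)=O_p(N^{-1/2})$. Since $G_0$ is injective, \eqref{eq-lin} yields $\vt_N-\vt_0=O_p(N^{-1/2})$. Put $\vt_N^*=\vt_0+(G_0^TW_NG_0)^{-1}G_0^TW_N\bar g_N$. By \eqref{eq-lin} and Pythagoras' theorem,
\[
\|m_N(\vt_N)\|_{W_N}^2-\|m_N(\vt_N^*)\|_{W_N}^2=\|G_0(\vt_N-\vt_N^*)\|^2_{W_N}+o_p(N^{-1}).
\]
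The left side is nonpositive with probability tending to one. Hence $\vt_N-\vt_N^*=o_p(N^{-1/2})$.
\end{proof}

\begin{lemma}\label{lem-reg}
Let the model be regular at $\vt_0$ and satisfy Assumption~\ref{as-3}.
\begin{enumerate}[i)]
\item The function $\varpi(t)=\sup_\vt\big\|\min(2,t\|\Lb_\vt(1)\|)\big\|_2$ is a modulus, and all $\Lb_\vt$ lie in one class $\mathcal L(c)$. On every ball, $\delta=\psi_\vt-\psi_{\vt'}$ satisfies
\[
|\delta(v)-\delta(w)|\le C\|s_\vt-s_{\vt'}\|_2\,\varpi(\|v-w\|),
\]
with $C$ independent of $\vt,\vt'\in\Theta$.
\item As $\vt\to\vt_0$, $g_\vt s_\vt\to g_{\vt_0}s_{\vt_0}$ in $L^2(\mu)$. Moreover, $G_0=2\int g_{\vt_0}s_{\vt_0}\dot s^T\dd\mu$.
\item If $(u_k)$ is dense in $\R^m$, there are $J$ and $c>0$ with $\sum_{k\le J}2^{-k}|\phi_\vt(u_k)-\phi_{\vt_0}(u_k)|\ge c\|\vt-\vt_0\|$ for all $\vt\in\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The laws of $\Lb_\vt(1)$ form a compact set in total variation, so they are tight and $\varpi(0+)=0$. Subadditivity follows from Minkowski's inequality. Fix a ball centred at zero. The function $\phi_\vt(v)$ is jointly continuous and has no zeros, so it is bounded away from zero there. Also $|\phi_\vt(v)-\phi_\vt(w)|\le\varpi(\|v-w\|)$. Taking logarithms along a bounded number of short steps gives
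\begin{equation}\label{eq-psimod}
|\psi_\vt(v)-\psi_\vt(w)|\le C\varpi(\|v-w\|).
\end{equation}
Let $\Delta=\|s_\vt-s_{\vt'}\|_2$ and $y=\phi_\vt/\phi_{\vt'}-1$. The inequality $|\E_\vt f-\E_{\vt'}f|\le\Delta\|f(s_\vt+s_{\vt'})\|_2$ shows that $|y|\le C\Delta$ and $|y(v)-y(w)|\le C\Delta\varpi(\|v-w\|)$. If $C\Delta\le1/2$, then $\delta=\Log(1+y)$ on the ball, and the claim follows. Otherwise it follows from \eqref{eq-psimod}.

ii) Every sequence $\vt\to\vt_0$ has a subsequence along which $g_\vt s_\vt\to g_{\vt_0}s_{\vt_0}$ almost everywhere on $\{s_{\vt_0}>0\}$. By boundedness in $L^2$, the convergence on that set is also weak. The norms converge by regularity, so the convergence holds in $L^2(\mu)$. Dominated convergence gives $g_\vt s_{\vt_0}\to g_{\vt_0}s_{\vt_0}$ as well. The formula for $G_0$ now follows by expanding
\[
0=\E_\vt g_\vt=\int g_\vt(s_\vt+s_{\vt_0})(s_\vt-s_{\vt_0})\,\dd\mu+\E_{\vt_0}g_\vt
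\]
to first order in $\vt-\vt_0$.

iii) If the claim fails, there are $\vt_J\ne\vt_0$ for which the sum up to $J$ is less than $\|\vt_J-\vt_0\|/J$. Any limit point $\vt_*$ has $\phi_{\vt_*}=\phi_{\vt_0}$. Then $\E_{\vt_0}g_{\vt_*}=\E_{\vt_*}g_{\vt_*}=0$, so $\vt_*=\vt_0$. Let $a$ be a limit point of $(\vt_J-\vt_0)/\|\vt_J-\vt_0\|$. Then $\int\ee^{\ii\langle u_k,x\rangle}s_{\vt_0}\dot s^Ta\,\dd\mu=0$ for all $k$, and so $s_{\vt_0}\dot s^Ta=0$. By ii), $G_0a=0$, which contradicts $\rank G_0=r$.
\end{proof}

\subsection{Auxiliary results for Section~\ref{sec-nec}}
Here $\delta_x$ is the unit mass at $x$, and $\|\cdot\|_1$ is the total variation norm.

\begin{lemma}\label{lem-tv}
Let $m=1$, $h>0$, $k\in\N$ and $\epsilon^{-1}\in\N$. For $b\in\{0,1\}$, let $L^b$ be the compound Poisson process with jump intensity
\[
\frac{\delta_\epsilon+\delta_{-\epsilon}}{2\epsilon}+2^{1-k}\sum_{\substack{0\le l\le k\\ l\equiv b\ (\mathrm{mod}\ 2)}}\binom kl\delta_{l\epsilon/2},
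\]
where jumps of size zero are ignored. For $h\le t\le\infty$, the laws of $\int_0^t\ee^{\A s}E_p\,\dd L^b(s)$, $b=0,1$, differ in total variation by at most $C\epsilon^{k/2}$. The constant $C$ depends only on $P$, $h$ and $k$.
\end{lemma}

\begin{proof}
Put $e(s)=\ee^{\A s}E_p\in\R^p$, and divide both integrals by $\epsilon$. The symmetric jumps on $[0,h]$ then contribute an independent summand with law $\pi^{*1/\epsilon}$. Here $\pi$ is the law of the integral of $e$ over $[0,h]$ against a rate-one process with symmetric jumps $\pm1$.

The vectors $\A^iE_p$, $i\ge1$, span $\R^p$, and hence so do the $e'(s)$, $0<s<h$. Thus $(s_1,\ldots,s_p)\mapsto\sum_ie(s_i)$ is a local diffeomorphism at some point of $(0,h)^p$. It follows that $\pi\ge c\eta$ for some $c>0$ and some probability density $\eta$ that is the square of a $C_c^\infty$ function. Let $l=\lfloor c/(2k\epsilon)\rfloor$; we may assume that $l\ge1$. By the binomial tail bound,
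\[
\pi^{*1/\epsilon}=\eta^{*kl}*\pi'+\pi'',\qquad \|\pi'\|_1\le1,\quad\|\pi''\|_1\le\ee^{-c'/\epsilon}.
\]
The density $\eta$ has finite Fisher information. The score of $\eta^{*l}$ is the conditional expectation of the mean of $l$ independent centred scores of $\eta$. So $\|\partial_v\eta^{*l}\|_1\le C\|v\|l^{-1/2}$, and consequently
\[
\|\eta^{*kl}*(\delta_0-\delta_v)^{*k}\|_1\le C\|v\|^k\epsilon^{k/2}.
\]

Let $t<\infty$. The binomial parts of the intensities contribute compound Poisson laws $\exp^*(\Lambda_b-t\delta_0)$, where $\Lambda_0$ and $\Lambda_1$ have mass $t$ and
\[
\Lambda_0-\Lambda_1=2^{1-k}\int_0^t(\delta_0-\delta_{e(s)/2})^{*k}\dd s .
\]
The difference of these laws is the convolution of $\Lambda_0-\Lambda_1$ with the probability measure $\int_0^1\exp^*(x\Lambda_0+(1-x)\Lambda_1-t\delta_0)\dd x$. The distance in question is therefore at most
\[
C\epsilon^{k/2}\int_0^\infty\|e(s)\|^k\dd s+2\ee^{-c'/\epsilon}.
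\]
This bound does not depend on $t$. It extends to $t=\infty$ because total variation is lower semicontinuous under weak convergence.
\end{proof}

\end{document}
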